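\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thmletter}{Theorem}
\renewcommand{\thethmletter}{\Alph{thmletter}}
\newtheorem*{mrmt}{Measurable Riemann mapping theorem}

\def\div{\mathop{\mathrm{div}}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{{\mathrm{loc}}}

\begin{document}

\title{\bfseries\Large Unique continuation for $p$-Laplace equations in the plane:\\ a short proof for all $p>1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Mercuri: if $p>1$ and $u\not\equiv0$ satisfies
\begin{equation*}
|\Delta_pu|\leq C\big(|u|^{p-1}+|\nabla u|^{p-1}\big)
\end{equation*}
in a planar domain, then all the zeros of $u$ have finite order, and its critical zeros are isolated
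critical points of negative index. We apply the similarity principle to a single vector, formed by the
$p$-th powers of the complex gradient and of the solution. This gives a factorisation of the gradient
itself, from which all the assertions follow. The argument is the same for every $p>1$, and it needs
neither a Riccati equation nor the regularity theory of degenerate elliptic equations.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction: a vector similarity principle and main results}
\label{sec:intro}

In this paper we revisit the unique continuation theorem recently obtained by Mercuri \cite{M1,M2} for
$C^{1,\alpha}_\loc$ weak solutions of
\begin{equation}
\label{eq:f}
-\Delta_pu=f(x,u,\nabla u)\qquad\mbox{in }\Omega\subset\R^2,
\end{equation}
where $p>1$, $\Delta_pu=\div(|\nabla u|^{p-2}\nabla u)$, and $f$ is a Carath\'eodory function such that,
for each $M>0$,
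\begin{equation}
\label{eq:f-growth}
|f(x,s,\xi)|\leq C_M\big(|s|^{p-1}+|\xi|^{p-1}\big)\qquad\mbox{whenever }|s|,|\xi|\leq M .
\end{equation}

The difficulty comes from the term $|s|^{p-1}$. The complex gradient
\begin{equation*}
h=u_x-iu_y
\end{equation*}
satisfies an equation of Beltrami type, but its right-hand side involves $u$ and need not vanish with
$h$. The representation theorem of Bers and Nirenberg \cite{BersNirenberg} therefore does not apply to $h$.

In the only proof we know of, the range $p<2$ is treated through $h$, see \cite{M1}, and the range
$p\geq2$ through the stress field, see \cite[Section 2]{M2}, whose differentiability is derived from a
theorem of Cianchi and Maz'ya \cite{CianchiMazya}. In each range the unknown is corrected by means of the
solution of a Riccati equation, in the spirit of Alessandrini \cite{Alessandrini}, and the corrected field
is represented. To return from that field to the gradient, \cite[Section 4]{M2} then combines Mori's
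circular distortion theorem, Gronwall's inequality and a homotopy. We show that the case distinction, the
theorem of Cianchi and Maz'ya, the corrected field and the return to the gradient can all be dispensed with.

\subsection*{A vector similarity principle}

For every $p>1$ our unknown is the $\CC^2$-valued function
\begin{equation}
\label{eq:V}
V=\big(w,\,|u|^p\big),\qquad w=|h|^{p-1}h .
\end{equation}
The equation provides a measurable $\mu$, with $|\mu|\leq k<1$, for which the first component of
$\partial_{\bar z}V-\mu\,\partial_zV$ is $O(|V|)$. The second component is $O(|V|)$ for \emph{any} bounded
$\mu$, because the whole gradient of $|u|^p$ is. Hence
\begin{equation}
\label{eq:beltrami}
|\partial_{\bar z}V-\mu\,\partial_zV|\leq C|V| ,
\end{equation}
with one scalar, complex-linear operator acting on both components. A quasiconformal coordinate $\chi$
turns this operator into a multiple of $\bar\partial$, and a matrix integrating factor then makes $V$
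holomorphic. Near one of its zeros, $V$ is thus either trivial or equal to $\chi^n$ times a continuous
nonvanishing vector. Finally, $\chi^n$ takes every argument while $|u|^p$ is nonnegative, so that the
leading term of $V$ must lie entirely in $w$.

The idea of pairing equal powers of $h$ and $u$ is taken from \cite{M2}, where the power is $p-1$. Powers of
the complex gradient go back to Bojarski and Iwaniec \cite{BojarskiIwaniec}. The similarity principle
originates with Carleman \cite{Carleman}, and its vector form is well known, see e.g.\ Floer, Hofer and
Salamon \cite[Section 2]{FHS}; we include its proof. For linear second-order equations in the plane,
two-component $\bar\partial$-systems have been used by Davey, Kenig and Wang \cite[Section 2]{DKW}, among
others. Besides basic facts on Sobolev functions and on the Cauchy transform, the only result we quote is
the measurable Riemann mapping theorem, stated in Section \ref{sec:repr}, which also underlies the theorem
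of Bers and Nirenberg. No result of \cite{M1,M2} is used.

\subsection*{The planar theorem for every $p>1$}

Let $\Omega\subset\R^N$ be open and $p>1$. By a \emph{solution} we mean a real function
$u\in C^1(\Omega)$ for which the distribution $g=-\Delta_pu$ is a function satisfying
\begin{equation}
\label{eq:g}
|g|\leq C_E\big(|u|^{p-1}+|\nabla u|^{p-1}\big)\qquad\mbox{a.e.\ on each compact set }E\subset\Omega .
\end{equation}
Every $C^{1,\alpha}_\loc$ weak solution of \eqref{eq:f}--\eqref{eq:f-growth} is a solution in this sense,
so that the next statement contains the whole of \cite[Theorem A]{M2}. As in that paper, we write
\begin{equation*}
Z=\{\nabla u=0\},\qquad\Sigma_0=Z\cap\{u=0\},
\end{equation*}
and the index of a planar vector field at an isolated zero is its winding number along a small
counterclockwise circle about that point.

\begin{thmletter}[Unique continuation and index]
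\label{thm:plane}
Let $p>1$, and let $u\not\equiv0$ be a solution in a connected open set $\Omega\subset\R^2$. Then the
following hold.
\begin{enumerate}
\item[(i)] The set $\{u=0\}$ has empty interior.
\item[(ii)] Each $z_0\in\Omega$ admits constants $m\geq0$ and $c,\rho_0>0$ such that
\begin{equation}
\label{eq:order}
\int_{B_\rho(z_0)}|u|^p\,dx\geq c\,\rho^m\qquad\mbox{for }0<\rho<\rho_0 .
\end{equation}
In particular, $u$ has no zero of infinite order.
\item[(iii)] Each $z_0\in\Sigma_0$ is isolated in $Z$, and $\nabla u$ has index $-n$ there, where $n$ is a
positive integer.
\end{enumerate}
\end{thmletter}

In Section \ref{sec:uc} we read off the three assertions from the following factorisation, which is proved
in Sections \ref{sec:beltrami} and \ref{sec:repr}.

\begin{thmletter}[Representation of the gradient]
\label{thm:repr}
Let $p>1$, let $u$ be a solution in an open set $\Omega\subset\R^2$, and let $z_0\in\Sigma_0$ lie outside
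the interior of $\{u=0\}$. Then, near $z_0$,
\begin{equation}
\label{eq:repr}
|h|^{p-1}h=\chi^n\,\Theta ,
\end{equation}
where $n\geq1$ is an integer, $\Theta$ is continuous and nonvanishing, and $\chi$ is an
orientation-preserving quasiconformal homeomorphism of $\CC$, with $\chi(z_0)=0$ and with a locally
H\"older continuous inverse.
\end{thmletter}

For $p$-harmonic functions a factorisation of this kind follows from the quasiregularity of $h$, see
Bojarski and Iwaniec \cite{BojarskiIwaniec} and Manfredi \cite[Theorem 1]{Manfredi}. Guo and
Kar \cite[Section 3]{GuoKar} obtain one in the presence of a locally Lipschitz drift, with no zeroth-order
term. In \cite[Section 2]{M2} the factorisation is stated for the corrected stress field.

\subsection*{Axially symmetric solutions}

For completeness, we also recover \cite[Theorem B]{M2}. Let $N\geq3$, write $x=(x',x_N)$ and $r=|x'|$, and
let $\ell=\{r=0\}$. Axial symmetry means invariance under the rotations about $\ell$, and $\mathcal O(x)$
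is the orbit of $x$ under these rotations.

\begin{thmletter}[The axially symmetric case]
\label{thm:axial}
Let $N\geq3$, $p>1$, and let $u(x)=U(r,x_N)\not\equiv0$ be a solution in an axially symmetric domain
$\Omega\subset\R^N$. Then the following hold.
\begin{enumerate}
\item[(i)] The set $\{u=0\}$ has empty interior.
\item[(ii)] For each $x_0\in\Omega\setminus\ell$, a bound of the form \eqref{eq:order} holds with the
$\rho$-neighbourhood of $\mathcal O(x_0)$ in place of $B_\rho(z_0)$.
\item[(iii)] For each $x_0\in\Sigma_0\setminus\ell$, the orbit $\mathcal O(x_0)$ is isolated in $Z$, and
$\nabla U$ has negative index at $(|x_0'|,x_{0,N})$.
\end{enumerate}
\end{thmletter}

This is proved in Section \ref{sec:axial}. Its part (i) is the unique continuation property used for the
nonexistence and compactness results \cite[Theorems C and D]{M2}, whose deduction we do not repeat.

\section{A Beltrami inequality for the solution and its gradient}
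\label{sec:beltrami}

In this section we establish \eqref{eq:beltrami}. We fix a solution $u$ in $\Omega\subset\R^2$ and a disc
$B\subset\subset\Omega$, and we allow the constants $C$ to depend on $p$, $u$ and $B$. With $w$ and $V$ as
in \eqref{eq:V}, we have $|u|^p\in C^1(\Omega)$ and
$|u|^{p-1}|h|\leq\max\{|u|^p,|h|^p\}\leq|V|$. Hence, using \eqref{eq:g},
\begin{equation}
\label{eq:lower}
\big|\nabla|u|^p\big|\leq p\,|V|,\qquad|g|\,|h|\leq C|V|\qquad\mbox{a.e.\ in }B .
\end{equation}
We set $\partial_z=\frac12(\partial_x-i\partial_y)$ and $\partial_{\bar z}=\frac12(\partial_x+i\partial_y)$.
The Hilbert--Schmidt norm and the determinant of the differential of a complex function $\phi$ are given by
\begin{equation}
\label{eq:norms}
|D\phi|^2=2\big(|\partial_z\phi|^2+|\partial_{\bar z}\phi|^2\big),\qquad
J_\phi=|\partial_z\phi|^2-|\partial_{\bar z}\phi|^2 .
\end{equation}

\subsection*{Regularity and distortion}

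We use the equation only away from $Z$, where it is locally uniformly elliptic. The computation is the
classical one for gradient maps in two variables, see e.g.\ Gilbarg and
Trudinger \cite[Section 12.2]{GT}.

\begin{lemma}[Distortion away from the critical set]
\label{lem:dist}
We have $w\in W^{1,2}_\loc(B\setminus Z)$ and, for some $K=K(p)>2$,
\begin{equation}
\label{eq:dist}
|Dw|^2\leq KJ_w+C|V|^2
\end{equation}
almost everywhere in $B\setminus Z$.
\end{lemma}

\begin{proof}
Near a point of $B\setminus Z$, the values of $\nabla u$ lie in a closed disc not containing $0$, on which
$\mathcal A(\xi)=|\xi|^{p-2}\xi$ is smooth and $D\mathcal A$ is positive definite. For a unit vector $e$ and
small $t\neq0$, the difference quotient $\delta_t=(u(\cdot+te)-u)/t$ solves there
\begin{gather*}
-\div(a_t\nabla\delta_t)=\partial_eg_t,\\
a_t=\int_0^1D\mathcal A(\nabla u+st\nabla\delta_t)\,ds,\qquad g_t=\int_0^1g(\cdot+ste)\,ds .
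\end{gather*}
Uniformly in $t$, the matrix $a_t$ is elliptic and $a_t$, $g_t$, $\delta_t$ are bounded. Testing with
$\eta^2\delta_t$, for a cut-off $\eta$, we see that $\nabla\delta_t$ is bounded in $L^2_\loc$. Thus $h$, and
with it $w$, belongs to $W^{1,2}_\loc(B\setminus Z)$.

We may now expand the divergence. At almost every point of $B\setminus Z$, in an orthonormal frame whose
first vector is parallel to $\nabla u$, the equation becomes
\begin{equation*}
(p-1)u_{11}+u_{22}=-g\,|h|^{2-p}.
\end{equation*}
Let $\lambda=\min\{1,p-1\}$. Since $|Dh|=|D^2u|$ and $J_h=u_{12}^2-u_{11}u_{22}$, squaring gives
\begin{equation*}
\lambda^2|Dh|^2\leq(p-1)^2u_{11}^2+2(p-1)u_{12}^2+u_{22}^2=2(p-1)J_h+g^2|h|^{4-2p}.
\end{equation*}
The differential of $\xi\mapsto|\xi|^{p-1}\xi$ is symmetric, with eigenvalues $|\xi|^{p-1}$ and
$p|\xi|^{p-1}$, so that $|Dw|\leq p|h|^{p-1}|Dh|$ and $J_w=p|h|^{2p-2}J_h$. Multiplying the last inequality
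by $p^2|h|^{2p-2}$, we find
\begin{equation*}
\lambda^2|Dw|^2\leq2p(p-1)J_w+p^2g^2|h|^2 .
\end{equation*}
By \eqref{eq:lower}, this is \eqref{eq:dist} with $K=2p(p-1)/\lambda^2\geq2p$.
\end{proof}

Since $w$ is continuous and $Z=\{w=0\}$, the critical set is removable, as in Rad\'o's theorem. It suffices
to truncate the usual Caccioppoli estimate for quasiregular maps.

\begin{lemma}[Removability of the critical set]
\label{lem:remove}
We have $w\in W^{1,2}_\loc(B)$, and \eqref{eq:dist} holds almost everywhere in $B$.
\end{lemma}

\begin{proof}
Write $w=w_1+iw_2$ and, for $\eps>0$ and $\eta\in C_c^\infty(B)$, let
\begin{equation*}
S_\eps=B\cap\{|w_1|>\eps\},\qquad v_\eps=(|w_1|-\eps)_+\operatorname{sign}w_1,\qquad
I_\eps=\int_{S_\eps}\eta^2|Dw|^2dx .
\end{equation*}
By Lemma \ref{lem:dist}, $I_\eps$ is finite and $v_\eps$, which vanishes near $Z$, belongs to
$W^{1,2}_\loc(B)$, with $\nabla v_\eps=\mathbf 1_{S_\eps}\nabla w_1$. As $\eta^2v_\eps$ has compact support in
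$B\setminus Z$, the integral of $\det(\nabla(\eta^2v_\eps),\nabla w_2)$ over $B\setminus Z$ is zero, that is,
\begin{equation*}
\int_{S_\eps}\eta^2J_w\,dx=-2\int_{S_\eps}\eta\,v_\eps\det(\nabla\eta,\nabla w_2)\,dx .
\end{equation*}
Since $|v_\eps|\leq|V|\leq C$ on $B$, \eqref{eq:dist} and the Cauchy--Schwarz inequality give
$I_\eps\leq C_\eta(I_\eps^{1/2}+1)$, with $C_\eta$ independent of $\eps$. Hence $v_\eps$ is bounded in
$W^{1,2}_\loc(B)$, and its uniform limit $w_1$ lies in this space. The same argument for $iw$, which also
satisfies \eqref{eq:dist}, takes care of $w_2$. Finally, $Dw=0$ almost everywhere on $\{w=0\}$, see
\cite[Lemma 7.7]{GT}, so that \eqref{eq:dist} holds there too.
\end{proof}

\subsection*{The Beltrami inequality}

\begin{prop}[One operator for both components]
\label{prop:beltrami}
We have $V\in W^{1,2}_\loc(B;\CC^2)$, and there is a measurable $\mu:B\to\CC$, with $|\mu|\leq k<1$, such
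that \eqref{eq:beltrami} holds almost everywhere in $B$.
\end{prop}

\begin{proof}
The regularity follows from Lemma \ref{lem:remove}. By \eqref{eq:norms} and \eqref{eq:dist},
\begin{equation*}
|\partial_{\bar z}w|\leq k\,|\partial_zw|+C|V|,\qquad k=\sqrt{\frac{K-2}{K+2}} .
\end{equation*}
Let $\mu$ be the point of the disc $\{|\xi|\leq k\}$ nearest to $\partial_{\bar z}w/\partial_zw$, with $\mu=0$
where $\partial_zw=0$. Then
\begin{equation*}
|\partial_{\bar z}w-\mu\,\partial_zw|=\big(|\partial_{\bar z}w|-k\,|\partial_zw|\big)_+\leq C|V| .
\end{equation*}
The same bound for $|u|^p$ is immediate from \eqref{eq:lower}.
\end{proof}

\section{Representation of the gradient}
\label{sec:repr}

In this section we deduce Theorem \ref{thm:repr} from \eqref{eq:beltrami}. The coefficient $\mu$ is removed
by the following classical result of Morrey \cite{Morrey} and Bojarski \cite{Bojarski}. We state it together
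with the basic properties of the resulting map, see Astala, Iwaniec and
Martin \cite[Sections 3.7, 3.8 and 5.3--5.5]{AIM}.

\begin{mrmt}
Let $\mu:\CC\to\CC$ be measurable and compactly supported, with $|\mu|\leq k<1$, and let $z_0\in\CC$. There is
an orientation-preserving quasiconformal homeomorphism $\chi$ of $\CC$ with $\chi(z_0)=0$ and
$\partial_{\bar z}\chi=\mu\,\partial_z\chi$. Its inverse $\psi$ belongs to $W^{1,q}_\loc(\CC)$ for some $q>2$,
and
\begin{equation}
\label{eq:inverse}
\partial_{\bar\zeta}\psi=-(\mu\circ\psi)\,\overline{\partial_\zeta\psi}\qquad\mbox{a.e.}
\end{equation}
Both maps preserve null sets. If $\phi$ is continuous and of class $W^{1,2}_\loc$ on an open set, then so is
$\phi\circ\psi$, and its derivatives are given by the chain rule.
\end{mrmt}

By Morrey's embedding, $\psi$ is locally H\"older continuous. We also recall, see \cite[Section 4.3]{AIM},
that for $q>2$ and $B_R=B_R(0)$ the Cauchy transform
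$T\phi=\frac1{\pi\zeta}*(\mathbf 1_{B_R}\phi)$ maps $L^q(B_R)$ into $C(\overline{B_R})\cap W^{1,2}(B_R)$, with
\begin{equation}
\label{eq:cauchy}
\partial_{\bar\zeta}T\phi=\phi,\qquad\|T\phi\|_\infty\leq C_qR^{1-2/q}\|\phi\|_{L^q(B_R)} .
\end{equation}

\begin{lemma}[The similarity principle for vectors]
\label{lem:similar}
Let $X$ be a continuous $\CC^2$-valued function of class $W^{1,2}$ near $0$, such that
$|\partial_{\bar\zeta}X|\leq a|X|$ almost everywhere, where $a\in L^q$ and $q>2$. Then, near $0$, either
$X\equiv0$ or
\begin{equation*}
X(\zeta)=\zeta^nG(\zeta),
\end{equation*}
with an integer $n\geq0$ and a continuous $\CC^2$-valued $G$ such that $G(0)\neq0$.
\end{lemma}

\begin{proof}
Regard $X$ as a column, with conjugate transpose $X^*$. Define the $2\times2$ matrix
$A=(\partial_{\bar\zeta}X)X^*/|X|^2$ where $X\neq0$, and $A=0$ elsewhere. Then $\partial_{\bar\zeta}X=AX$, and
$|A|\leq a$ in the operator norm. By \eqref{eq:cauchy}, for small $R$ the linear map $P\mapsto T(PA)$ has norm
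at most $\frac13$ on $C(\overline{B_R};\CC^{2\times2})$. The Neumann series therefore solves
\begin{equation*}
P+T(PA)=I,\qquad\mbox{with }\|P-I\|_\infty\leq\tfrac12 .
\end{equation*}
In particular $P$ is invertible at every point, $P\in W^{1,2}(B_R)$, and
\begin{equation*}
\partial_{\bar\zeta}(PX)=-PAX+PAX=0 .
\end{equation*}
By Weyl's lemma $PX$ is holomorphic. Unless it vanishes identically, $PX=\zeta^nH$ with $H$ holomorphic and
$H(0)\neq0$, and we take $G=P^{-1}H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:repr}]
Take a disc $B\subset\subset\Omega$ centred at $z_0$, extend the coefficient $\mu$ of
Proposition \ref{prop:beltrami} by zero, and let $\chi$ and $\psi$ be as above. By the chain rule and
\eqref{eq:inverse}, the function $X=V\circ\psi$ satisfies, on $\chi(B)$,
\begin{equation*}
\partial_{\bar\zeta}X
=(\partial_zV\circ\psi)\,\partial_{\bar\zeta}\psi+(\partial_{\bar z}V\circ\psi)\,\overline{\partial_\zeta\psi}
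=\overline{\partial_\zeta\psi}\;\big(\partial_{\bar z}V-\mu\,\partial_zV\big)\circ\psi .
\end{equation*}
By \eqref{eq:beltrami}, Lemma \ref{lem:similar} applies with $a=C|\partial_\zeta\psi|$. By the assumption on
$z_0$, the function $X$ vanishes at $0$ but not on a neighbourhood of $0$. Hence
\begin{equation*}
w\circ\psi=\zeta^nG_1,\qquad|u|^p\circ\psi=\zeta^nG_2,
\end{equation*}
with $n\geq1$, $G=(G_1,G_2)$ continuous and $G(0)\neq0$.

The function $\zeta^nG_2$ is nonnegative. Taking $\zeta=t$ and $\zeta=te^{i\pi/n}$, dividing by $t^n$ and
letting $t\downarrow0$, we obtain $G_2(0)\geq0$ and $-G_2(0)\geq0$. Thus $G_2(0)=0$, and consequently
$G_1(0)\neq0$. This proves \eqref{eq:repr}, with $\Theta=G_1\circ\chi$.
\end{proof}

\section{Unique continuation and the index of the gradient}
\label{sec:uc}

In this section we derive Theorem \ref{thm:plane} from \eqref{eq:repr}. As in \cite[Section 3]{M2}, we use
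connectedness for (i) and an energy estimate for (ii).

\begin{proof}[Proof of Theorem \ref{thm:plane}]
(i) Denote by $\Omega_0$ the interior of $\{u=0\}$, a subset of the relatively closed set $\Sigma_0$. By
\eqref{eq:repr}, each point of $\Sigma_0\setminus\Omega_0$ is isolated in $Z$, so that it cannot be a limit of
points of $\Omega_0$. Thus $\Omega_0$ is both open and closed in $\Omega$. As $u\not\equiv0$, it is empty. In
particular, Theorem \ref{thm:repr} applies at every point of $\Sigma_0$.

(ii) There are $\gamma\geq0$ and $c>0$ such that
\begin{equation}
\label{eq:pointwise}
|u(z)|^p+|\nabla u(z)|^p\geq c\,|z-z_0|^\gamma\qquad\mbox{near }z_0 .
\end{equation}
Indeed, if $z_0\notin\Sigma_0$ we take $\gamma=0$. If $z_0\in\Sigma_0$, then $|\nabla u|^p\geq c|\chi|^n$ by
\eqref{eq:repr}, while $|z-z_0|\leq C|\chi(z)|^\beta$, where $\beta$ is a H\"older exponent of $\chi^{-1}$; we
then take $\gamma=n/\beta$.

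For small $\rho$, let $\eta\in C_c^\infty(B_\rho(z_0))$ be equal to $1$ on $B_{\rho/2}(z_0)$, with
$0\leq\eta\leq1$ and $|\nabla\eta|\leq4/\rho$. Testing the equation with $\eta u$ gives
\begin{equation*}
\int\eta\,|\nabla u|^p\,dx=\int u\,\big(\eta g-|\nabla u|^{p-2}\nabla u\cdot\nabla\eta\big)\,dx .
\end{equation*}
Since $u$, $\nabla u$ and $g$ are bounded near $z_0$, we infer from \eqref{eq:pointwise} that
\begin{equation*}
c\,\rho^{\gamma+2}\leq\int\eta\,\big(|u|^p+|\nabla u|^p\big)\,dx\leq\frac C\rho\int_{B_\rho(z_0)}|u|\,dx .
\end{equation*}
By Jensen's inequality, \eqref{eq:order} holds with $m=p(\gamma+1)+2$.

(iii) We saw in (i) that $z_0$ is isolated in $Z$. Along a small circle about $z_0$, the winding number of
$\chi$ is $1$, because $\chi$ is an orientation-preserving homeomorphism, and that of $\Theta$ is $0$, because
$\Theta$ has no zeros in the enclosed disc. By \eqref{eq:repr}, the winding number of $h$ is $n$. Hence that of
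$u_x+iu_y=\bar h$ is $-n$.
\end{proof}

\section{Axial symmetry}
\label{sec:axial}

In this section we carry out the reduction to the meridian half-plane of \cite[Section 5]{M2} in weak form,
so that no second derivatives are involved.

\begin{proof}[Proof of Theorem \ref{thm:axial}]
Let $\mathcal M$ be the image of $\Omega\setminus\ell$ under the continuous open map
$x\mapsto(r,x_N)$. A line does not disconnect a domain of $\R^N$ when $N\geq3$, so that $\mathcal M$ is a planar
domain. Moreover $U\in C^1(\mathcal M)$, $U\not\equiv0$ and $|\nabla U|=|\nabla u|$. Let $\tilde g(r,x_N)$ be the
mean of $g$ over the corresponding orbit. For $\phi\in C_c^\infty(\mathcal M)$, we test the equation with
$r^{2-N}\phi(r,x_N)$ and integrate in cylindrical coordinates, obtaining
\begin{equation*}
\int_{\mathcal M}|\nabla U|^{p-2}\nabla U\cdot\nabla\phi\,dr\,dx_N
=\int_{\mathcal M}\Big(\tilde g+\frac{N-2}r\,|\nabla U|^{p-2}\partial_rU\Big)\phi\,dr\,dx_N .
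\end{equation*}
As $|u|$ and $|\nabla u|$ are constant on orbits, $\tilde g$ inherits the bound \eqref{eq:g}, and $1/r$ is
locally bounded in $\mathcal M$. Hence $U$ is a solution in $\mathcal M$, and (i) and (iii) follow from
Theorem \ref{thm:plane}. So does (ii), since the $\rho$-neighbourhood of $\mathcal O(x_0)$ is the preimage of
the disc of radius $\rho$ about $(|x_0'|,x_{0,N})$, on which the weight $r^{N-2}$ is bounded away from zero for
small $\rho$.
\end{proof}

\end{document}
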